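\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ov}[2]{\langle #1|#2\rangle}
\begin{document}

\title{Variational Upper Bounds from the Constrained-Path Monte Carlo Method for Many-Fermion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The constrained-path Monte Carlo energy is in general not an upper bound to the exact energy, and the known corrections require overlaps between two independent populations of walkers. We give two ways to guarantee the bound with one population. First, every real two-body Hamiltonian has an exact Hubbard-Stratonovich decomposition for which the usual constraint and the usual mixed estimator give an energy between the exact and the trial energies, for every real trial state. Second, for any real Gaussian decomposition, the growth energy is an upper bound if the principal angles between a walker and a trial determinant are kept below $\pi/4$. This constraint is size consistent, and the angle cannot be increased. For Hubbard models with a single-particle gap and weak coupling $U$, we prove that its error per site, and that of the usual constraint, is exponentially small in $1/U$, uniformly in the size of the lattice.
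\end{abstract}

\maketitle

\section{Introduction}

The fixed-node \cite{FN,FNlatt} and constrained-path \cite{ZCG} methods are among the main tools for computing ground states of interacting fermions. Both project in imaginary time with a random walk, and both control the sign problem by confining the walk with a trial state $\ket{\Psi_T}$. Fixed-node walkers are orthogonal particle configurations, and the resulting energy is an upper bound to the ground-state energy $E_0$. Constrained-path walkers are non-orthogonal Slater determinants.

Carlson, Gubernatis, Ortiz, and Zhang \cite{CGOZ} showed that this difference costs the constrained-path method its bound: a discarded walker is orthogonal to $\ket{\Psi_T}$ but not to the surviving walkers. They proposed three remedies. One can compute the variational energy of the projected state, add a correction for the discarded walkers, or discard all walkers whose normalized overlap with $\ket{\Psi_T}$ is below a threshold $\alpha$, raising $\alpha$ until a sign test is passed. Each remedy uses overlaps between two independent populations. The noise in the correction grows quickly with size, and its sign could not be resolved on a $6\times6$ lattice.

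To our knowledge no constraint on such walkers has since been shown to give a bound in advance. The method and its phaseless extension \cite{ZK} remain non-variational \cite{status}, and for a closely related constraint a bound on the mixed estimator has been judged unlikely \cite{sarsa}. One can release the constraint \cite{release} or optimize a short unconstrained projection \cite{VAF}, but both bring back fluctuating signs. We also know of no bound on the constraint error that is uniform in system size.

The purpose of this paper is to show that the upper bound can be guaranteed, by changing either the auxiliary fields or the constraint. Section~\ref{sec2} summarizes the method. In Section~\ref{sec3} we keep the constraint and construct fields for which the mixed estimator has the variational properties of the fixed-node energy. In Section~\ref{sec4} we keep the fields, give a constraint that always produces a bound, and estimate its error for the Hubbard model. Section~\ref{sec5} discusses the limits of these results. An example in the Appendix shows that the new constraint cannot be widened.

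\section{Summary of the Method}
\label{sec2}

\subsection{Random Walks}

We consider $N$ fermions in $M$ orbitals, $0<N<M$, and a real symmetric Hamiltonian $H$ with one- and two-body terms. All states are real, $\ket{\Psi_T}$ is normalized, and $E_T=\bra{\Psi_T}H\ket{\Psi_T}$. For an $M\times M$ matrix $C$ we write $\hat C=\sum C_{ij}c_i^\dagger c_j$. Its operator and trace norms are $\|C\|$ and $\|C\|_1$. The Fock-space operator $\Gamma(g)$ replaces each orbital $f$ by $gf$, so that $\Gamma(e^C)=e^{\hat C}$.

A \emph{real decomposition} of $H$ consists of a constant $E_s$ and a random real invertible matrix $g(\tau)$, with $g(0)=1$ and stationary independent increments $g(\tau')g(\tau)^{-1}$, such that
\begin{equation}
\ket{\phi_\tau}=e^{-\tau E_s}\Gamma(g(\tau))\ket{\phi_0}
\quad\text{satisfies}\quad
\E\ket{\phi_\tau}=e^{-\tau H}\ket{\phi_0}
\end{equation}
for every $N$-particle determinant $\ket{\phi_0}$. The walker's weight is included in its norm. We allow jumps $g\to e^Cg$ with $\|C\|\le\delta$.

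The usual case is Gaussian, with $\delta=0$. One writes
\begin{equation}
H=E_s+\hat K-\frac12\sum_a\hat v_a^2
\label{HS}
\end{equation}
and takes the limit $\Delta\tau\to0$ of the steps $e^{-\Delta\tau K}\exp(\sqrt{\Delta\tau}\sum_ax_av_a)$, with standard normal $x_a$. For the repulsive Hubbard model,
\begin{equation}
H=\hat K+U\sum_{i=1}^Ln_{i\uparrow}n_{i\downarrow},
\label{hubbard}
\end{equation}
the spin decomposition has $v_i=\sqrt U\sigma_i^z$ and $E_s=UN/2$, where $\hat\sigma_i^z=n_{i\uparrow}-n_{i\downarrow}$. Applying instead $e^{\pm\gamma\sigma_i^z}$ at Poisson times of rate $U/(2\cosh\gamma-2)$ gives a decomposition with $\delta=\gamma$ and no time-step error \cite{rombouts}.

\subsection{Constraints and Estimators}

A constraint discards a walker at the first time $\tau_d$ that it leaves an allowed set. The \emph{standard} constraint allows $\ov{\Psi_T}{\phi}>0$. We start from a population representing $\ket{\Psi_T}$. The projected state and its overlap are
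\begin{equation}
\ket{\Psi_c(\tau)}=\E\bigl[\ket{\phi_\tau};\,\tau_d>\tau\bigr],\qquad
O(\tau)=\ov{\Psi_T}{\Psi_c(\tau)},
\end{equation}
where the semicolon restricts the average to an event. Importance sampling and branching do not change these averages. The mixed and growth energies are
\begin{equation}
E_m(\tau)=\frac{\bra{\Psi_T}H\ket{\Psi_c(\tau)}}{O(\tau)},\qquad
E_g(\tau)=-\frac{\ln O(\tau)}{\tau},
\end{equation}
and we set $E_g=\liminf_{\tau\to\infty}E_g(\tau)$.

The process $e^{\tau H}\ket{\phi_\tau}$ is a martingale. Stopping it at $\min(\tau,\tau_d)$ gives $e^{\tau H}\ket{\Psi_c(\tau)}=\ket{\Psi_T}-\E[e^{\tau_dH}\ket{\phi_{\tau_d}};\tau_d\le\tau]$. In differential form,
\begin{equation}
d\ket{\Psi_c}=-H\ket{\Psi_c}\,d\tau-\ket{dJ},\qquad
\ket{dJ}=\E\bigl[\ket{\phi_{\tau_d}};\,\tau_d\in d\tau\bigr].
\label{flux}
\end{equation}
For Gaussian fields and the standard constraint $\ov{\Psi_T}{dJ}=0$, so $E_g(\tau)$ is the time average of $E_m$. As observed in Ref.~\cite{CGOZ}, the obstacle to a bound is the unknown sign of $\ov{\Psi_c}{dJ}$.

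\section{Mixed Estimator as an Upper Bound}
\label{sec3}

The decomposition (\ref{HS}) is not unique, and the constrained energy depends on it. We prove the following.

\emph{For $M\ne2N$, every $H$ has a Gaussian decomposition, computable in polynomial time, such that for every $\ket{\Psi_T}$ the standard constraint gives}
\begin{equation}
E_0\le E_m(\tau)\le E_T\qquad\text{for all }\tau\ge0.
\label{result1}
\end{equation}
The initial population is specified below Eq.~(\ref{identity}). If $M=2N$, we first add one uncoupled orbital whose energy is high enough to leave $E_0$ unchanged.

Fahy and Hamann \cite{FH} described the auxiliary-field walk as a diffusion of determinants. Our plan is to make this diffusion self-adjoint by using only orbital rotations. Decompositions with unitary auxiliary-field factors were also studied by Hastings \cite{hastings}, who related their sign problem to lower bounds on $E_0$.

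\subsection{Rotation Fields}

Let $\hat A_{ij}=c_i^\dagger c_j-c_j^\dagger c_i$, and let $a,b$ label the pairs $i<j$. Let $\mathcal S$ be the linear space of $N$-particle operators of the form
\begin{equation}
E_s-\frac12\sum_{ab}R_{ab}\hat A_a\hat A_b,\qquad R\ \text{real and symmetric}.
\label{rot}
\end{equation}
We first show that $H\in\mathcal S$. (In geometry such operators are known as Weitzenb\"ock curvature operators, and the exceptional role of $M=2N$ is familiar there \cite{labbi}.)

For orthonormal orbitals $f$ and $h$, the space $\mathcal S$ contains
\begin{equation}
(c_f^\dagger c_h-c_h^\dagger c_f)^2=2n_fn_h-n_f-n_h.
\label{square}
\end{equation}
Summing over $h$ in an orthonormal basis of the complement of $f$ gives $(2N-M)n_f-N$. Hence $\mathcal S$ contains every $n_f$, and so every symmetric one-body operator. By Eq.~(\ref{square}) it also contains every $n_fn_h$.

A general two-body term is $\sum V_{ijkl}c_i^\dagger c_j^\dagger c_lc_k$, where $V$ is antisymmetric in $ij$ and in $kl$, and $V_{ijkl}=V_{klij}$. The operator $n_fn_h$ corresponds to a multiple of $(f\wedge h)\otimes(f\wedge h)$. It remains to treat a tensor orthogonal to all of these, for which $V(f,h,f,h)=0$ identically. Polarizing in $h$ gives $V(f,h,f,h')=0$. Thus $V$ is also antisymmetric in its first and third indices, and is therefore totally antisymmetric. Only distinct indices then occur, and the term equals $\frac14\sum V_{ijkl}\hat A_{ik}\hat A_{jl}$ with commuting factors. It too lies in $\mathcal S$. Finding $R$ in this way is linear algebra in $O(M^4)$ variables.

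Summing Eq.~(\ref{square}) over all pairs gives
\begin{equation}
-\sum_a\hat A_a^2=N(M-N)\equiv C_0.
\end{equation}
Adding a multiple of the identity to $R$ can therefore be compensated by a change of $E_s$. Let $\rho$ be the difference between the extreme eigenvalues of $R$. We use this freedom to arrange
\begin{equation}
\lambda\le R\le\lambda+\rho,\qquad \lambda>\frac{\rho\,C_0}{2M+4}.
\label{shift}
\end{equation}
Our decomposition is Eq.~(\ref{HS}) with $K=0$ and $v_a=\sum_b(R^{1/2})_{ab}A_b$.

\subsection{The Equivalent Fixed-Node Problem}

The $v_a$ are antisymmetric, so $g(\tau)$ is a rotation. Apart from the factor $e^{-\tau E_s}$, a walker moves on the manifold $\mathcal G=SO(M)/[SO(N)\times SO(M-N)]$ of normalized determinants, on which $\phi$ and $-\phi$ are distinct points. Let $d\phi$ be the invariant probability measure, $(\cdot,\cdot)$ the inner product of $L^2(\mathcal G)$, and $\partial_a$ the derivative along the rotation $A_a$. The walk has the semigroup $e^{-\tau\mathcal H}$, where
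\begin{equation}
\mathcal H=E_s-\frac12\sum_{ab}R_{ab}\,\partial_a\partial_b .
\end{equation}
Each $\partial_a$ is antisymmetric on $L^2(\mathcal G)$, so $\mathcal H$ is self-adjoint, and it is elliptic because $R>0$. On the linear functions $F_\Psi(\phi)=\ov{\Psi}{\phi}$ it acts as the Hamiltonian:
\begin{equation}
\mathcal HF_\Psi=F_{H\Psi}.
\label{intertwine}
\end{equation}

The linear functions are odd under $\phi\to-\phi$. There are other odd functions, and we must show that none lies below $E_0$. Raising unwanted functions by a large diffusion constant is an idea from coherent-state path integrals \cite{DK}. Here the finite value (\ref{shift}) suffices.

We use the known harmonic analysis of $\mathcal G$ \cite{harmonic}. Let $r=\min(N,M-N)<M/2$. Then $L^2(\mathcal G)$ is the sum, each taken once, of the irreducible representations of $SO(M)$ with highest weights $(m_1,\dots,m_r,0,\dots,0)$, where the integers $m_1\ge\dots\ge m_r\ge0$ are all even or all odd. The odd functions correspond to odd $m_j$. On each representation
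\begin{equation}
-\sum_a\partial_a^2=\sum_{j=1}^rm_j(m_j+M-2j).
\label{casimir}
\end{equation}

The linear functions have all $m_j=1$, and Eq.~(\ref{casimir}) gives $C_0$. Every other odd representation has $m_1\ge3$, and Eq.~(\ref{casimir}) gives at least $C_0+2M+4$. Each representation is invariant under $\mathcal H$. On the other odd representations, Eq.~(\ref{shift}) implies
\begin{equation}
\mathcal H\ge E_s+\tfrac12\lambda(C_0+2M+4)>E_s+\tfrac12(\lambda+\rho)C_0\ge E_0.
\end{equation}
Together with Eq.~(\ref{intertwine}), this shows that $\mathcal H\ge E_0$ on all odd functions.

Now impose the standard constraint $\Omega=\{F_{\Psi_T}>0\}$. A symmetric diffusion killed on leaving an open set has the semigroup of the Dirichlet operator $\mathcal H_\Omega$, whose form domain is $H^1_0(\Omega)$ \cite{FOT}. The sets $\Omega$ and $-\Omega$ are disjoint. For $F\in H_0^1(\Omega)$, the odd function $F(\phi)-F(-\phi)$ therefore has the same Rayleigh quotient as $F$. Hence
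\begin{equation}
\mathcal H_\Omega\ge E_0.
\label{dirichlet}
\end{equation}

By Schur's lemma,
\begin{equation}
\binom MN\int\ket\phi\bra\phi\,d\phi=1.
\label{identity}
\end{equation}
Let $u$ be the restriction of $F_{\Psi_T}$ to $\Omega$. We start the walkers with weight density $2\binom MNu(\phi)$, which by Eq.~(\ref{identity}) represents $\ket{\Psi_T}$. For any $\ket\Psi$ we then have $\ov{\Psi}{\Psi_c(\tau)}=2\binom MN(u,e^{-\tau\mathcal H_\Omega}F_\Psi)$.

The function $u$ is the $H^1$ limit of $\max(F_{\Psi_T}-s,0)$ as $s\downarrow0$, so it lies in $H_0^1(\Omega)$. By Eq.~(\ref{intertwine}) it lies in the domain of $\mathcal H_\Omega$, with $\mathcal H_\Omega u=F_{H\Psi_T}$ on $\Omega$. Consequently
\begin{equation}
E_m(\tau)=\frac{(u,\mathcal H_\Omega e^{-\tau\mathcal H_\Omega}u)}{(u,e^{-\tau\mathcal H_\Omega}u)}.
\label{spectral}
\end{equation}
This is an average over the spectrum of $\mathcal H_\Omega$ with non-negative weights, so it is at least $E_0$ by Eq.~(\ref{dirichlet}). Its $\tau$ derivative is minus a variance, and $E_m(0)=E_T$. This proves Eq.~(\ref{result1}).

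With these fields the method has three further properties. 1) The variance vanishes only if $F_{H\Psi_T}$ is proportional to $F_{\Psi_T}$, so $E_m(\tau)$ decreases strictly unless $\ket{\Psi_T}$ is an eigenstate. 2) The energy error is at most $E_T-E_0$, and is thus of second order in the error of the trial state. 3) A walk started from any single allowed determinant yields, at large $\tau$, the lowest Dirichlet eigenvalue of its component of $\Omega$, which is again an upper bound.

Reference~\cite{CGOZ} found that imposing a node on the linear function $\ov{\phi}{\Psi_c}$ produces a highly non-local equation. The problem above is local because the node is imposed in the larger space $L^2(\mathcal G)$.

\section{A Constraint Bounding the Ground-State Energy}
\label{sec4}

\subsection{Energy Bound}

We now allow any real decomposition. We take $\ket{\Psi_T}$ to be a determinant and start all walkers there. Let $\Theta(\phi)$ be the largest principal angle between the occupied subspaces of $\ket\phi$ and $\ket{\Psi_T}$. It is the largest angle that a vector of the first subspace makes with the second. The \emph{angular constraint} allows
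\begin{equation}
\ov{\Psi_T}{\phi}>0\quad\text{and}\quad\Theta(\phi)<\theta.
\label{angular}
\end{equation}
Let $\Phi$ and $\Phi_T$ be the $M\times N$ orbital matrices, with $\Phi_T$ orthonormal. The second condition says that $\Phi^{\rm T}(\Phi_T\Phi_T^{\rm T}-\cos^2\theta)\Phi$ is positive definite. Testing it takes $O(MN^2)$ operations, as does computing the overlap.

\emph{If $2\theta+\delta\le\pi/2$, then for every $H$, every real decomposition, and every trial determinant,}
\begin{equation}
E_g(\tau)\ge E_0\qquad\text{for all }\tau>0.
\label{result2}
\end{equation}
For Gaussian fields we may thus take $\theta=\pi/4$.

To prove this, use a basis whose first $N$ orbitals are those of $\ket{\Psi_T}$. A determinant with positive trial overlap is a positive multiple of the determinant $\ket Z$ with orbital matrix $\binom1Z$, and $\|Z\|=\tan\Theta$. If $\|Z\|\,\|Z'\|\le1$, the matrix $1+sZ^{\rm T}Z'$ is invertible for $0\le s<1$. By continuity in $s$,
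\begin{equation}
\ov{Z}{Z'}=\det(1+Z^{\rm T}Z')\ge0\qquad\text{if}\quad\Theta+\Theta'\le\pi/2.
\label{acute}
\end{equation}
The same geometry underlies the split-orthogonal and contraction-semigroup criteria for the absence of a sign problem \cite{wang,wei}. There a special Hamiltonian keeps the walk in the region. Here the constraint does so for an arbitrary Hamiltonian.

Along the path $e^{sC}f$, $0\le s\le1$, an orbital turns at a rate of at most $\|C\|$. A jump therefore raises $\Theta$ by at most $\delta$. Since $\theta+\delta<\pi/2$, the trial overlap cannot vanish along this path. Every discarded walker thus has positive trial overlap and $\Theta\le\theta+\delta$. By Eq.~(\ref{acute}) it has non-negative overlap with every survivor, so $\ov{\Psi_c}{dJ}\ge0$. Equation~(\ref{flux}) now gives
\begin{equation}
d\|\Psi_c\|^2\le-2\bra{\Psi_c}H\ket{\Psi_c}\,d\tau-2\ov{\Psi_c}{dJ}\le-2E_0\|\Psi_c\|^2d\tau.
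\end{equation}
(If a finite amount $\ket{dJ}$ is removed at one instant, $\ket{\Psi_c}$ denotes the state after the removal, and the omitted term is $-\|dJ\|^2$.) Hence
\begin{equation}
O(\tau)\le\|\Psi_c(\tau)\|\le e^{-\tau E_0},
\label{normbound}
\end{equation}
which is Eq.~(\ref{result2}).

The argument also applies at finite $\Delta\tau$ if the norms of the exponents in one step sum to at most $\delta$. With $G$ the averaged step, $G\ket{\Psi_n}=\ket{\Psi_{n+1}}+\ket{J_n}$ and $\ov{\Psi_{n+1}}{J_n}\ge0$, so $\|\Psi_{n+1}\|\le\|G\|\,\|\Psi_n\|$. The quantity bounded is then the Trotterized energy $-\ln\|G\|/\Delta\tau$.

The angular constraint has four notable characteristics.

1) \emph{One finite run gives a bound with a stated confidence.} In a simulation with a fixed population and unbiased resampling, the product $\tilde O$ of the successive mean weights is a non-negative unbiased estimate of $O(\tau)$ \cite{unbiased}. As is done for marginal likelihoods \cite{grosse}, we apply Markov's inequality. Equation~(\ref{normbound}) then shows that, with probability at least $1-q$,
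\begin{equation}
E_0\le\frac{-\ln\tilde O+\ln(1/q)}{\tau}.
\end{equation}
This needs no assumption about equilibration, autocorrelation, or population size.

2) \emph{It is size consistent.} For non-interacting subsystems with independent fields and a product trial state, $\Theta$ is the largest of the separate angles. Thus $O(\tau)$ factorizes and $E_g(\tau)$ is additive.

3) \emph{It improves on every threshold $\alpha$ that is safe in advance.} Let $\delta=0$. The normalized overlap is the product of the cosines of the principal angles. For $\alpha\ge1/\sqrt2$ the rule of Ref.~\cite{CGOZ} therefore allows only a subset of the region $\Theta<\pi/4$. It gives a smaller or equal $O(\tau)$, and hence no better bound. For $0<\alpha<1/\sqrt2$ it can fail, as the Appendix shows.

4) \emph{It can be exact at any coupling.} Consider the half-filled Hubbard model with bipartite, spin-independent hopping and Gaussian spin fields. Let $\ket{\Psi_T}$ be the N\'eel state that fills the $+1$ eigenspace of $\eta=\sum_i(-1)^i\sigma_i^x$. Then $\Theta<\pi/4$ means that $\eta$ is positive definite on the walker's subspace. Both $K$ and $\sigma_i^z$ anticommute with $\eta$, so $g^{\rm T}\eta g=\eta$, as in Ref.~\cite{wang}. No walker is ever discarded.

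\subsection{Accuracy for the Hubbard Model}

We next estimate the error when no such symmetry is present. Take Eq.~(\ref{hubbard}) with Gaussian spin fields and any real symmetric $K$. Measured from a chemical potential, let $N$ eigenvalues of $K$ lie in $[-W,-\Delta/2]$ and the rest in $[\Delta/2,W]$, with $\Delta>0$. Let $\ket{\Psi_T}$ be the free ground state. We assume nothing about the dimension, the filling, or the range of the hopping.

\emph{Let $U_0=\Delta^2/(8\times10^4\,W)$ and $0<U\le U_0/6$. For every number of sites $L$, the angular constraint with $\theta=\pi/4$ and the standard constraint satisfy}
\begin{equation}
0\le\frac{E_g^{\rm ang}-E_0}{L}\le224\,We^{-U_0/U},\qquad
\frac{|E_g^{\rm std}-E_0|}{L}\le224\,We^{-U_0/U}.
\label{result3}
\end{equation}

The proof has three steps. Small fields never invoke the constraint. A large fluctuation at one site changes the norm of the propagator by a factor independent of $L$. Finally, large fluctuations are exponentially rare. The second step is in the spirit of the determinant bounds of constructive field theory \cite{PS}.

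We use the Fock-space norm $\|\Gamma(g)\|=\prod_j\max(1,s_j)$, where $s_j$ are the singular values of $g$. Since $s_j(1+C)\le1+s_j(C)$,
\begin{equation}
\|\Gamma(1+C)\|\le e^{\|C\|_1}.
\label{tracebound}
\end{equation}

Divide $\tau=n/W$ into $n$ blocks of length $1/W$. Within a block, let $y_i(t)$ be the integrated field at site $i$. These are independent Brownian motions of variance $Ut$, restarted from zero in each block. With $Y=\sum_iy_i\sigma_i^z$, the propagator from the start of the block is
\begin{equation}
g(t)=e^{Y(t)}w(t),\qquad \dot w=-e^{-Y}Ke^{Y}w,\qquad w(0)=1.
\label{gauge}
\end{equation}
Set $\epsilon=\Delta/(200W)\le0.01$. A \emph{cell} is one site in one block. In each cell, mark the successive times at which $y_i$ has moved by $\epsilon$ from its value at the previous mark, starting from $t=0$. Let $k$ be the number of these times, and call the cell \emph{quiet} if $k=0$. The Gaussian maximal inequality and the strong Markov property give
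\begin{equation}
\Pr(k\ge l)\le p^l,\qquad p\equiv\Pr(k\ge1)\le2e^{-\epsilon^2W/2U}=2e^{-U_0/U}.
\label{tail}
\end{equation}

\emph{Quiet fields.} Suppose that all cells are quiet. Then $\|Y\|\le\epsilon$ and $\|e^{-Y}Ke^Y-K\|\le2.03\,\epsilon W$. The Dyson series gives $\|w-e^{-tK}\|\le e(e^{2.03\epsilon}-1)\le5.6\,\epsilon$. Therefore, throughout a block,
\begin{equation}
\|g(t)-e^{-tK}\|\le8.5\,\epsilon.
\label{close}
\end{equation}

Let $K_o$ and $K_e$ be the occupied and empty blocks of $K$. For $\|Z\|\le\frac12$ write $g(t)\binom1Z=\binom{P}{P'}$. By Eq.~(\ref{close}), $P$ and $P'$ are within $10\epsilon$ of $e^{-tK_o}$ and $e^{-tK_e}Z$. At all times in the block, the singular values of $P$ are at least $0.9$ and $\|P'\|\le0.6$. Hence $\det P>0$ and $\tan\Theta\le2/3$. At the end of the block, $t\Delta/2=100\epsilon$, and
\begin{equation}
s_{\min}(P)\ge e^{100\epsilon}-10\epsilon\ge1,\qquad
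\|P'\|\le\tfrac12e^{-100\epsilon}+10\epsilon\le\tfrac12.
\label{contract}
\end{equation}
Thus the new matrix $P'P^{-1}$ again has norm at most $\frac12$.

Let $g_j$ be the propagator of block $j$, and start from $Z_0=0$. We obtain $g_j\binom1{Z_{j-1}}=\binom1{Z_j}P_j$ with $\|Z_j\|\le\frac12$. The walker is never discarded, and its overlap, without the factor $e^{-\tau E_s}$, is
\begin{equation}
\omega=\prod_{j=1}^n\det P_j>0.
\end{equation}

We construct complementary subspaces backward from $X_n=0$. Given an $N\times(M-N)$ matrix $X_j$ with $\|X_j\|\le\frac12$, apply the estimates (\ref{contract}) to the transpose of $(1,-X_j)g_j$. They show that this matrix is a left multiple of $(1,-X_{j-1})$ with $\|X_{j-1}\|\le\frac12$. It follows that $g_j\binom{X_{j-1}}1=\binom{X_j}1Q_j$, and Eq.~(\ref{close}) gives $\|Q_j\|\le e^{-100\epsilon}+10\epsilon\le1$. Altogether,
\begin{equation}
g_j=S_j(P_j\oplus Q_j)S_{j-1}^{-1},\qquad
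S_j=\begin{pmatrix}1&X_j\\Z_j&1\end{pmatrix},\qquad
\|\Gamma(P_j\oplus Q_j)\|=\det P_j,
\label{frames}
\end{equation}
with $\|S_j\|\le\frac32$ and $\|S_j^{-1}\|\le2$.

\emph{Large fluctuations.} Now take an arbitrary field $\tilde Y$. Let $Y$ be any quiet field that agrees with $\tilde Y$ on the quiet cells of $\tilde Y$. Suppose that in block $j$ the field $\tilde Y$ has $k_j$ marks in total, on $m\le k_j$ sites.

At each site subtract from $\tilde Y$ its value at the latest mark, and call the remainder $B$. Then $\|B\|\le\epsilon$. Since $B-Y$ is supported on $2m$ orbitals, $\|B-Y\|_1\le4m\epsilon$. By Eq.~(\ref{gauge}), $\tilde g=e^B\tilde w$, where $\dot{\tilde w}=-e^{-B}Ke^B\tilde w$ between marks and $\tilde w\to e^{\pm\epsilon\sigma_i^z}\tilde w$ at a mark.

Write $\tilde g_j=g_jh_j$. At the end of the block,
\begin{equation}
h_j=(w^{-1}e^{B-Y}w)(w^{-1}\tilde w).
\end{equation}
The factor $w^{-1}\tilde w$ evolves with the generator $w^{-1}(e^{-Y}Ke^Y-e^{-B}Ke^B)w$ and jumps by $w^{-1}e^{\pm\epsilon\sigma_i^z}w$. So $h_j$ is a time-ordered product of factors $1+w^{-1}Cw$, of three kinds:
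\begin{align}
\|e^{B-Y}-1\|_1&\le4.1\,m\epsilon,\nonumber\\
\int_0^{1/W}\|e^{-Y}Ke^Y-e^{-B}Ke^B\|_1\,dt&\le2e^{2\epsilon}\cdot4m\epsilon\le8.2\,m\epsilon,\\
\|e^{\pm\epsilon\sigma_i^z}-1\|_1&\le2.1\,\epsilon\quad\text{at each mark}.\nonumber
\end{align}
The trace norms of the matrices $C$ add up to at most $15\epsilon k_j$.

We have $\|w\|\,\|w^{-1}\|\le\exp(2e^{2\epsilon})\le8$. Conjugation by $wS_{j-1}$ therefore increases a trace norm by a factor of at most $24$. Equation~(\ref{tracebound}) gives
\begin{equation}
\|\Gamma(S_{j-1}^{-1}h_jS_{j-1})\|\le e^{360\epsilon k_j}\le e^{4k_j}.
\end{equation}
By Eq.~(\ref{frames}), the full propagator is the ordered product $S_n\prod_j[(P_j\oplus Q_j)\,S_{j-1}^{-1}h_jS_{j-1}]\,S_0^{-1}$. Hence
\begin{equation}
\|\Gamma(\tilde g_n\cdots\tilde g_1)\|\le3^M\,\omega(Y)\prod_{\rm cells}e^{4k}.
\label{pathwise}
\end{equation}

\emph{Averaging.} Choose $Y$ by replacing each non-quiet cell of $\tilde Y$ with an independent path conditioned to be quiet. Whatever the numbers $k$ are, $Y$ then has the distribution of the field conditioned to be quiet everywhere. It is therefore independent of these numbers.

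Define $\mathcal N(\tau)=e^{-\tau E_s}\E\|\Gamma(g(\tau))\|$. Equation~(\ref{tail}) gives $\E e^{4k}\le(1-55p)^{-1}$, and $U\le U_0/6$ gives $56p\le\frac12$. Averaging Eq.~(\ref{pathwise}), we find
\begin{equation}
\mathcal N(\tau)\le3^M\left(\frac{\E e^{4k}}{1-p}\right)^{nL}e^{-\tau E_s}\,\E[\omega;\text{all cells quiet}]
\le3^Me^{112\,pnL}\,O^{\rm ang}(\tau).
\label{average}
\end{equation}
The last step uses the fact that quiet paths survive and all survivors contribute positively.

The function $\mathcal N$ is submultiplicative, so $E_*=-\lim\tau^{-1}\ln\mathcal N(\tau)$ exists. We have $e^{-\tau E_0}=\|e^{-\tau H}\|\le\mathcal N(\tau)$ and $O^{\rm ang}\le O^{\rm std}\le\mathcal N$. With Eqs.~(\ref{result2}) and (\ref{average}), these give
\begin{equation}
E_*\le E_0\le E_g^{\rm ang},\qquad
E_*\le E_g^{\rm std}\le E_g^{\rm ang},\qquad
E_g^{\rm ang}\le E_*+112\,pLW.
\end{equation}
Inserting Eq.~(\ref{tail}) proves Eq.~(\ref{result3}).

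The angular upper bound thus agrees with $E_0$ to all orders in $U$. We can compare it with the lattice fixed-node bound for the same trial state, assumed to have no vanishing amplitudes. That method solves $H+D$, where $D\ge0$, $D\ket{\Psi_T}=0$, and $D$ does not depend on $U$ \cite{FNlatt}. Let $K'$ and $\ket\xi$ be the parts of $\hat K-\bra{\Psi_T}\hat K\ket{\Psi_T}$ and of $\sum_in_{i\uparrow}n_{i\downarrow}\ket{\Psi_T}$ in the space orthogonal to $\ket{\Psi_T}$. On a fixed lattice, second-order perturbation theory gives
\begin{equation}
E_{\rm FN}-E_0=U^2\bra\xi K'^{-1}-(K'+D)^{-1}\ket\xi+O(U^3).
\end{equation}
The coefficient is positive unless $D$ annihilates the first-order wave function $K'^{-1}\ket\xi$. Outside that special case, the angular bound is strictly lower than the fixed-node bound at small $U$.

\section{Concluding Remarks}
\label{sec5}

The loss of the variational principle found in Ref.~\cite{CGOZ} can be avoided without a second population. With rotation fields, the unmodified constrained-path method solves a fixed-node problem on the manifold of determinants, and its mixed estimator lies between $E_0$ and $E_T$. With any real fields, the angular constraint makes the growth energy a size-consistent upper bound. For gapped Hubbard models at weak coupling, both this bound and the standard energy are exponentially accurate per site.

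We have performed no simulations, and each construction has a price. The diffusion constant (\ref{shift}) grows with system size. We expect the gain $E_T-E_m$ to be small for large systems, and free fermions are no longer solved exactly with an arbitrary trial state. The angular constraint discards more walkers than the standard one. At intermediate coupling its bound remains valid, but we have not shown that it is tight, or that it lies below $E_T$. The constants in Eq.~(\ref{result3}) are far from optimal. That equation establishes the form of the error and its uniformity in $L$, and it does not cover gapless systems.

All of our results concern real walkers. Whether the phaseless approximation admits a similar bound remains open.

\appendix*
\section{Illustrative Example}

We show that for every $\pi/4<\theta<\pi/2$ there is a Gaussian decomposition for which the angular constraint gives $E_g<E_0$.

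Take one fermion in two orbitals. A walker is a vector $\phi=(a,b)$ with polar angle $\vartheta$. Put $\ket{\Psi_T}$ at polar angle $\theta$, so that the allowed set is $0<\vartheta<2\theta$. Choose $0<\beta<2\theta-\pi/2$, let $\ket{\Psi_0}=(\cos\beta,\sin\beta)$, and set $H=1-\ket{\Psi_0}\bra{\Psi_0}$. Then $E_0=0$.

We use $K=H$ and the single field $\hat v=c_1^\dagger c_2$. Since $\hat v^2=0$, Eq.~(\ref{HS}) holds with $E_s=0$. With $x(\tau)$ a Brownian motion,
\begin{equation}
da=-(H\phi)_1\,d\tau+b\,dx,\qquad
db=\cos\beta\,(a\sin\beta-b\cos\beta)\,d\tau .
\end{equation}
At $\vartheta=0$ we have $db/d\tau>0$, so walkers are discarded only at $\vartheta=2\theta$. There $\ov{\Psi_0}{\phi}<0$.

Let $f_\pm(\phi)=\max(\pm\ov{\Psi_0}{\phi},0)$. The overlap $\ov{\Psi_0}{\phi_\tau}$ is a martingale. Stopping it at $\min(1,\tau_d)$ gives
\begin{equation}
\E[f_+(\phi_1);\tau_d>1]\ge\ov{\Psi_0}{\phi_0}+\mu(\phi_0),
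\end{equation}
where $\mu(\phi_0)=\E[f_-(\phi_1);\ \vartheta_\tau<2\theta\text{ for all }\tau\le1]$.

The ratio $a/b$ is a one-dimensional diffusion with unit noise. With positive probability it ends in the sector $\beta+\pi/2<\vartheta<2\theta$ without having been discarded. Hence $\mu>0$ on the closed arc of unit vectors with $0\le\vartheta\le\beta+\pi/2$. Paths depend continuously on $\phi_0$, so $\mu$ is lower semicontinuous by Fatou's lemma. It therefore has a minimum $\mu_0>0$ on this arc.

On the arc $f_+\le1$, and on the rest of the allowed set $f_+=0$. By homogeneity, every allowed $\phi_0$ satisfies
\begin{equation}
\E[f_+(\phi_1);\tau_d>1]\ge(1+\mu_0)f_+(\phi_0).
\end{equation}
We iterate this inequality and use $\ov{\Psi_T}{\phi}\ge\cos\theta\,f_+(\phi)$ on the allowed set. For integer $n$ we obtain $O(n)\ge\cos\theta\cos(\theta-\beta)(1+\mu_0)^n$, and so
\begin{equation}
E_g\le-\ln(1+\mu_0)<E_0.
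\end{equation}

Adding uncoupled orbitals that are always full or always empty extends the example to all $M$ and $N$. The constraint here coincides with the threshold rule for $\alpha=\cos\theta$, so no $0<\alpha<1/\sqrt2$ is safe for all real decompositions. The field in the example is not Hermitian. We do not know the largest safe angle when only Hermitian fields are allowed.

\end{document}
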